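\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\WP}{\operatorname{WP}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cfwp}{U(\mathcal{CF})}

\begin{document}

\title[Context-free Bruck--Reilly extensions and direct products]{Bruck--Reilly extensions and direct products with context-free word problem: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brough, Cain and Pfeiffer showed that the Bruck--Reilly extension of a monoid $M$ by an endomorphism $\phi$ has
context-free word problem exactly when $M$ does and some power of $\phi$ has finite image. This paper gives a short
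proof. Necessity takes a single pumping argument, and sufficiency follows from standard closure properties, with no
pushdown automaton. The same pumping argument yields a short proof of their characterization of the direct products of
semigroups that have context-free word problem.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Muller and Schupp \cite{MS83}, completed by Dunwoody \cite{Dun85}, the finitely generated groups with
context-free word problem are the virtually free ones. No comparable description is known for semigroups, and much of the
work on them asks how the property behaves under standard constructions. The setting is due to Duncan and Gilman
\cite{DG04}, who attach to a semigroup $S$ with finite generating set $A$ the language
\begin{equation}\label{eq:wp}
  \WP(S,A)=\{\,u\#v^\rev : u,v\in A^+,\ u=_S v\,\},
\end{equation}
in which $\#$ is a new letter and $v^\rev$ is $v$ written backwards.

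Hoffmann, Holt, Owens and Thomas \cite{HHOT12} treated subsemigroups of finite Rees index and completely simple
semigroups. Brough, Cain and Pfeiffer \cite{BCP19} went on to several further constructions. Their most substantial
result \cite[Theorem~9.5]{BCP19} determines when a Bruck--Reilly extension has context-free word problem. Its proof uses
two separate pumping arguments for necessity. For sufficiency it builds an intricate pushdown automaton, which interleaves
several counters with a simulated stack and verifies guesses about the unread input. They also determined when a direct
product has context-free word problem \cite[Theorem~5.5]{BCP19}, again by pumping together with a pushdown construction.
Nyberg-Brodda \cite{NB21} later reproved and generalized their results on free products using closure properties alone.
We know of no other proofs of the theorems on Bruck--Reilly extensions and direct products.

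This paper proves both theorems in full, without using any result of \cite{BCP19}. Section~\ref{sec:prelim} records the
one consequence of the pumping lemma that is needed. Section~\ref{sec:dirprod} applies it to direct products, working in
the product itself rather than adjoining identities. Section~\ref{sec:br}, which is independent of
Section~\ref{sec:dirprod}, contains the main proof. There, pumping the relation $c^n(m\phi^n)=mc^n$ gives finite generation
and finiteness of the image together. For the converse, two simple passes over a word and their mirror images bring it to
normal form, and each pass preserves context-freeness for formal reasons. Section~\ref{sec:open} closes with a question.

Several ideas are borrowed. Pumping down across two crossed dependencies is the method of
\cite[Lemmata~5.2 and~9.3]{BCP19}. Local identities are used in \cite[Lemma~5.4]{BCP19}, and the observation that letters
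acted on by $\phi^n$ carry only finitely much information underlies the automaton in \cite[Lemma~9.4]{BCP19}. Computing
normal forms by transducers goes back at least to Sakarovitch \cite{Sak87}. Recovering a word problem from its restriction
to reduced words is familiar from monadic rewriting \cite{BJW82,CM12,NB21}.

\section{Preliminaries}\label{sec:prelim}

Maps are written on the right, and $\varepsilon$ is the empty word. A generating set may contain several letters
representing the same element. For monoids, $A^*$ replaces $A^+$ in \eqref{eq:wp}. As in \cite{BCP19}, a semigroup or
monoid is called $\cfwp$ if it is finitely generated and its word problem is context-free.

\begin{proposition}[{\cite[Theorem~5.2]{DG04}, \cite[Proposition~8]{HHOT12}}]\label{prop:sub}
Being $\cfwp$ does not depend on the finite generating set chosen, and is inherited by finitely generated subsemigroups
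and submonoids.
\end{proposition}

We use the following textbook facts \cite[Chapter~6]{HU79}. Context-free languages are closed under reversal, inverse
homomorphisms, intersection with regular languages, and substitution of context-free languages for letters (in particular,
under homomorphisms). Each context-free language $L$ has a \emph{pumping constant} $p\geq1$: every $z\in L$ with
$|z|\geq p$ factors as $z_1y_1z_2y_2z_3$, where $y_1y_2\neq\varepsilon$, $|y_1z_2y_2|\leq p$, and
$z_1y_1^kz_2y_2^kz_3\in L$ for all $k\geq0$.

\begin{lemma}\label{lem:cross}
Let $S$ be a $\cfwp$ semigroup or monoid, let $s,s'\in S$, and let $A_1,\dots,A_4$ be finite subsets of $S$. Call
$w=(w_1,\dots,w_4)\in A_1^*\times\dots\times A_4^*$ a \emph{solution} if
\[
  s\,w_1w_2\,s'=_S s\,w_4w_3\,s'.
\]
There is a constant $p$ with the following property. For each solution $w$ with $|w_2|,|w_3|\geq p$, there are solutions
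$w^-$, $w^+$ and a non-empty set $I\subseteq\{1,2,3,4\}$, containing neither $\{1,3\}$ nor $\{2,4\}$, such that
\[
  |w_i^-|<|w_i|<|w_i^+|\quad(i\in I),\qquad\qquad w_i^-=w_i=w_i^+\quad(i\notin I).
\]
\end{lemma}

\begin{proof}
Take a generating set that includes disjoint copies of the $A_i$ and further letters for $s$ and $s'$. Intersect the word
problem with $sA_1^*A_2^*s'\#s'A_3^*A_4^*s$ and erase $s$, $s'$ and $\#$. The result is the context-free language of all
words $w_1w_2w_3^\rev w_4^\rev$ with $w$ a solution. Let $p$ be its pumping constant, and pump such a word with
$|w_2|,|w_3|\geq p$. Since pumping stays inside $A_1^*A_2^*A_3^*A_4^*$, each of $y_1,y_2$ lies within one of the four
blocks. Let $I$ index the blocks that they meet. As $|y_1z_2y_2|\leq p$, the set $I$ contains neither $\{1,3\}$ nor
$\{2,4\}$. The exponents $k=0$ and $k=2$ give $w^-$ and $w^+$.
\end{proof}

\section{Direct products}\label{sec:dirprod}

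A semigroup $T$ is \emph{decomposable} if $T^2=T$. The relevance of this condition was noted in \cite{RRW98}:
\begin{equation}\label{eq:dec}
  \text{if $S$ is infinite and $S\times T$ is finitely generated, then $T^2=T$.}
\end{equation}
Indeed, if $t\in T\setminus T^2$, then every generating set contains all the pairs $(s,t)$. We begin with the easy
direction of the characterization.

\begin{lemma}\label{lem:dirsuf}
If $S$ is $\cfwp$ and $T$ is finite and decomposable, then $S\times T$ is $\cfwp$.
\end{lemma}

\begin{proof}
Let $A$ be a finite generating set for $S$. Since $T=T^k$ for all $k\geq1$, the set $A\times T$ generates $S\times T$. The
corresponding word problem is the intersection of the inverse images of $\WP(S,A)$ and $\WP(T,T)$ under the two
projections. The first is context-free, and the second is regular because $T$ is finite.
\end{proof}

The next lemma supplies elements that let one coordinate stand still while the other moves.

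\begin{lemma}\label{lem:local}
An infinite, finitely generated, decomposable semigroup $S$ has elements $e,f,g,h$ such that $eg=e$, $hf=f$ and $eSf$ is
infinite.
\end{lemma}

\begin{proof}
If $A$ is a finite generating set, then $S=S^2=AS$. Choose a minimal $E\subseteq A$ with $S=ES$. Each $e\in E$ lies in
$e'S$ for some $e'\in E$. Then $eS\subseteq e'S$, so $e'=e$ by minimality, and $e\in eS$. Dually, $S=SF$ for a finite set
$F$ such that $f\in Sf$ for all $f\in F$. Thus $S=ESF$, and one of the finitely many sets $eSf$ with $e\in E$, $f\in F$ is
infinite.
\end{proof}

\begin{lemma}\label{lem:dirnec}
If $S$ and $T$ are infinite semigroups, then $S\times T$ is not $\cfwp$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $S$ and $T$ have finite generating sets $A$ and $B$, and both are decomposable by \eqref{eq:dec}.
Choose $e,f,g,h\in S$ and $e',f',g',h'\in T$ as in Lemma~\ref{lem:local}. Apply Lemma~\ref{lem:cross} to $S\times T$ with
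$s=(e,e')$, $s'=(f,f')$ and
\[
  A_1=A\times\{g'\},\quad A_2=\{h\}\times B,\quad A_3=A\times\{h'\},\quad A_4=\{g\}\times B.
\]
Regard $w_1,w_3$ as words over $A$ and $w_2,w_4$ as words over $B$. The elements $g,h,g',h'$ are absorbed by $e,f,e',f'$
respectively, so $w$ is a solution exactly when
\[
  ew_1f=_S ew_3f\qquad\text{and}\qquad e'w_2f'=_T e'w_4f'.
\]
Since $eSf$ is infinite, there is a word $u\in A^*$ of length at least $p$ such that no shorter word of $A^*$ gives the
same value of $euf$. Choose $v\in B^*$ likewise for $e'Tf'$, and let $w=(u,v,u,v)$. In the solution $w^-$, one copy of $u$
or of $v$ has been shortened while the other copy is unchanged. This contradicts the choice of $u$ or $v$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.5]{BCP19}}]\label{thm:dirprod}
For semigroups $S$ and $T$, the product $S\times T$ is $\cfwp$ precisely when either both factors are finite, or one is
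$\cfwp$ and the other is finite and decomposable.
\end{theorem}

\begin{proof}
Finite semigroups are $\cfwp$, so Lemma~\ref{lem:dirsuf} gives one direction. Conversely, let $S\times T$ be $\cfwp$ with,
say, $S$ infinite. Then $T$ is finite by Lemma~\ref{lem:dirnec} and decomposable by \eqref{eq:dec}. Being finite, $T$
contains an idempotent $t$. The subsemigroup $S\times\{t\}$ is isomorphic to the finitely generated semigroup $S$, which
is therefore $\cfwp$ by Proposition~\ref{prop:sub}.
\end{proof}

\section{Bruck--Reilly extensions}\label{sec:br}

Let $\phi$ be an endomorphism of a monoid $M$. The \emph{Bruck--Reilly extension} $S=\BR(M,\phi)$ is obtained by adjoining
to $M$ two generators $b,c$ subject to
\begin{equation}\label{eq:br}
  bc=1,\qquad bm=(m\phi)b,\qquad mc=c(m\phi)\qquad(m\in M).
\end{equation}
Each element of $S$ has a unique \emph{normal form} $c^imb^j$ with $i,j\geq0$ and $m\in M$; see
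\cite[Section~5.6]{How95} and \cite{HR94}. In particular, $M$ is a submonoid of $S$. We prove necessity first.

\begin{lemma}\label{lem:brnec}
If $S$ is $\cfwp$, then $M$ is $\cfwp$ and $M\phi^n$ is finite for some $n$.
\end{lemma}

\begin{proof}
Since $S$ is finitely generated, it is generated by $Y=X\cup\{b,c\}$ for some finite $X\subseteq M$. We claim that for any
such $X$ there is a $p$ for which
\begin{equation}\label{eq:claim}
  \{\,v\phi^n : v\in X^*,\ n\geq p\,\}\ \text{ is a finite subset of $M$.}
\end{equation}
Take $p$ from Lemma~\ref{lem:cross} with $s=s'=1$, $A_1=A_3=\{c\}$, $A_2=Y$ and $A_4=X$. As $vc^j=_Sc^j(v\phi^j)$, the
solutions are the quadruples $(c^i,u,c^j,v)$ with
\[
  c^iu=_S c^j(v\phi^j).
\]
Comparing normal forms shows that every solution has $i\leq j$, and that for $i=j$ the equation is equivalent to
$u=_Sv\phi^j$.

Fix $n\geq p$ and an element $m$ of the form $v\phi^n$ with $v\in X^*$. Choose $v$ as short as possible, and let $u\in Y^*$
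be a shortest word representing $m$. Suppose that $|u|\geq p$, and apply Lemma~\ref{lem:cross} to $w=(c^n,u,c^n,v)$. If
$1\in I$, then $w^+$ has $i>n=j$. If $3\in I$, then $w^-$ has $i=n>j$. Both are impossible, so $I=\{2\}$ or $I=\{4\}$.
But then $w^-$ contradicts the minimality of $u$ or of $v$. Hence $|u|<p$, which proves \eqref{eq:claim}.

By \eqref{eq:claim}, the set $\bigcup_{k\geq0}X\phi^k$ is finite. Let $N$ be the submonoid that it generates. Since
$N\phi\subseteq N$, the elements $c^imb^j$ with $m\in N$ form a submonoid of $S$. This submonoid contains $Y$, so $N=M$.
Thus $M$ is finitely generated, and is $\cfwp$ by Proposition~\ref{prop:sub}. We may now take $X$ to generate $M$, and then
\eqref{eq:claim} shows that $M\phi^p$ is finite.
\end{proof}

For the converse we rewrite words by passes that carry one of finitely many elements of $S$ along the word. Let $Y$ be a
finite generating set for $S$. A \emph{move}
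\[
  [q]\,K\longrightarrow w\,[q']
\]
consists of two elements $q,q'\in S$, called \emph{carries}, a context-free language $K\subseteq Y^*$ and a word $w\in Y^*$,
such that $qk=_Swq'$ for all $k\in K$. The move \emph{reads} a word of $K$ and \emph{writes} $w$. A singleton $K$ is
identified with its element.

A \emph{rightward sweep} is a finite set of moves. A \emph{run} of the sweep is a sequence of its moves
$[q_{i-1}]\,K_i\to w_i\,[q_i]$, for $1\leq i\leq l$, with $q_0=q_l=1$. The run \emph{takes} each word $u\in K_1\cdots K_l$
to $z=w_1\cdots w_l$. Applying the equations of the moves in turn gives $u=_Sz$. \emph{Leftward sweeps} are defined
symmetrically, from moves $K\,[q]\to[q']\,w$ with $kq=_Sq'w$ for all $k\in K$.

For $L\subseteq Y^*$, put
\[
  W(L)=\{\,u\#v^\rev : u,v\in L,\ u=_Sv\,\}.
\]

\begin{lemma}\label{lem:sweep}
Let $L\subseteq Y^*$, and let $L'$ be the set of words that some run of a given sweep takes into $L$. If $W(L)$ is
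context-free, then so is $W(L')$.
\end{lemma}

\begin{proof}
By symmetry, let the sweep be rightward. Regard its set of moves $E$ as an alphabet, so that the runs form a regular
language $R\subseteq E^*$. Let $\bar R$ be the copy of $R$ over a disjoint alphabet $\bar E$. Define a homomorphism $\eta$
and a substitution $\sigma$, both fixing $\#$, by setting
\[
  e\eta=w,\qquad \bar e\eta=w^\rev,\qquad e\sigma=K,\qquad \bar e\sigma=K^\rev
\]
when $e$ is the move $[q]\,K\to w\,[q']$. The language
\[
  \bigl(W(L)\eta^{-1}\cap R\#\bar R^\rev\bigr)\sigma
\]
is context-free. It consists of the words $u\#v^\rev$ such that $u$ and $v$ are taken to words of $L$ that are equal in
$S$. Since runs preserve values in $S$, it is $W(L')$.
\end{proof}

\begin{lemma}\label{lem:brsuf}
If $M$ is $\cfwp$ and $M\phi^n$ is finite for some $n$, then $S$ is $\cfwp$.
\end{lemma}

\begin{proof}
Put $T=M\phi^n$, a finite submonoid with $T\phi\subseteq T$. Enlarge a finite generating set of $M$ by its images under
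$\phi,\dots,\phi^{n-1}$ and by $T$. This gives a finite generating set $X\supseteq T$ with $X\phi\subseteq X$. Let
$Y=X\cup\{b,c\}$. By uniqueness of normal forms,
\[
  W(c^*X^*b^*)=\{\,c^iub^j\#b^jv^\rev c^i : i,j\geq0,\ u\#v^\rev\in\WP(M,X)\,\}.
\]
This language is context-free: substitute $\{b^j\#b^j:j\geq0\}$ for $\#$ in $\WP(M,X)$, and substitute the result for $\#$
in $\{c^i\#c^i:i\geq0\}$. It therefore suffices to find four sweeps that, applied in succession, can take every word of
$Y^*$ into $c^*X^*b^*$. Four applications of Lemma~\ref{lem:sweep} then show that $W(Y^*)=\WP(S,Y)$ is context-free. We
tacitly include in each sweep the moves that copy a letter with carry $1$, so that it may be applied to just one factor of
a word.

\smallskip
\emph{Balanced words.} Let $D$ be the least subset of $Y^*$ that contains $\varepsilon$ and $X$ and is closed under
concatenation and under $d\mapsto bdc$. Since $bmc=m\phi$, each $d\in D$ represents an element of $M$. For $t\in T$, the
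language $D_t=\{d\in D: d\phi^n=t\}$ is context-free: by induction on the construction of $d$, it is generated from $Z_t$
by the productions
\[
  Z_1\to\varepsilon,\qquad Z_{x\phi^n}\to x,\qquad Z_{st}\to Z_sZ_t,\qquad Z_{t\phi}\to bZ_tc
  \qquad(x\in X;\ s,t\in T).
\]
Moreover,
\begin{equation}\label{eq:factor}
  Y^*=(Dc)^*D\cdot D(bD)^*,
\end{equation}
because the right-hand side contains $\varepsilon$ and is closed under appending a letter. (An appended $c$ closes the last
factor $bD$ if there is one, and otherwise forms a new factor $Dc$.) We first deal with words in $D(bD)^*$.

\smallskip
\emph{The first sweep.} This is rightward, with the following moves, all valid by \eqref{eq:br}:
\begin{align*}
  \text{(a)}\quad & [b^r]\,x\to (x\phi^r)\,[b^r] && (0\leq r<n,\ x\in X),\\
  \text{(b)}\quad & [b^r]\,b\to \varepsilon\,[b^{r+1}] && (0\leq r<n),\\
  \text{(c)}\quad & [b^{r+1}]\,c\to \varepsilon\,[b^r] && (0\leq r<n),\\
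  \text{(d)}\quad & [b^n]\,D_t\to t\,[b^n] && (t\in T),\\
  \text{(e)}\quad & [b^n]\,b\to b\,[b^n],\\
  \text{(f)}\quad & [b^r]\,\varepsilon\to b^r\,[1] && (0\leq r\leq n).
\end{align*}
For $0\leq r\leq n$, any $d\in D$ can be read starting and ending with carry $b^r$, while writing a word of $X^*$. For
$r=n$ this is one move (d), which writes a letter of $T$. For $r<n$ it follows by induction on the construction of $d$:
use (a) for a letter, and (b) and (c) for the outer letters of $bd'c$.

Now take $d_0bd_1\cdots bd_j\in D(bD)^*$. Read each $d_r$ in this way with carry $b^{\min(r,n)}$. Read the first $n$
separating letters $b$ by (b) and any later ones by (e), and finish with (f). The word written lies in
$X^*(T\cup\{b\})^*$.

\smallskip
\emph{The second sweep.} This is leftward, with moves
\[
  s\,[t]\to[st]\,\varepsilon,\qquad b\,[t]\to[t\phi]\,b,\qquad \varepsilon\,[t]\to[1]\,t\qquad(s,t\in T).
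\]
Using the last kind of move once, at the left end, it takes any word of $(T\cup\{b\})^*$ into $Tb^*$. So the two sweeps
together take every word of $D(bD)^*$ into $X^*b^*$.

\smallskip
\emph{The mirror images.} The relations \eqref{eq:br} and the definition of $D$ are preserved by reversing all products
and exchanging $b$ with $c$. The mirror image of the preceding argument thus gives two more sweeps, which take every word
of $(Dc)^*D$ into $c^*X^*$. By \eqref{eq:factor}, the four sweeps take every word of $Y^*$ into $c^*X^*b^*$, as required.
\end{proof}

Together, Lemmata~\ref{lem:brnec} and~\ref{lem:brsuf} prove the main theorem.

\begin{theorem}[{\cite[Theorem~9.5]{BCP19}}]\label{thm:br}
For any endomorphism $\phi$ of a monoid $M$, the extension $\BR(M,\phi)$ is $\cfwp$ precisely when $M$ is $\cfwp$ and some
power of $\phi$ has finite image.
\end{theorem}

\section{A further problem}\label{sec:open}

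The proof of Lemma~\ref{lem:brsuf} applies unchanged to word problems in any class that contains the context-free languages
and is closed under inverse homomorphisms, intersection with regular languages and substitution. The indexed languages form
such a class \cite{Aho68}. The proof of Lemma~\ref{lem:brnec}, in contrast, depends on the context-free pumping lemma.

\begin{question}
For which $M$ and $\phi$ does $\BR(M,\phi)$ have indexed word problem?
\end{question}

\begin{thebibliography}{HHOT12}

\bibitem[Aho68]{Aho68}
A.~V. Aho. `Indexed grammars---an extension of context-free grammars'.
\emph{J. ACM} 15 (1968), pp.~647--671.

\bibitem[BCP19]{BCP19}
T.~Brough, A.~J. Cain \& M.~Pfeiffer. `Context-free word problem semigroups'. arXiv:1903.10493 (2019).
Numbering refers to this version; a conference version appears in \emph{Developments in Language Theory}, Springer, 2019.

\bibitem[BJW82]{BJW82}
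R.~V. Book, M.~Jantzen \& C.~Wrathall. `Monadic Thue systems'.
\emph{Theoret. Comput. Sci.} 19 (1982), pp.~231--251.

\bibitem[CM12]{CM12}
A.~J. Cain \& V.~Maltcev. `Context-free rewriting systems and word-hyperbolic structures with uniqueness'.
\emph{Internat. J. Algebra Comput.} 22, no.~7 (2012).

\bibitem[DG04]{DG04}
A.~Duncan \& R.~H. Gilman. `Word hyperbolic semigroups'.
\emph{Math. Proc. Cambridge Philos. Soc.} 136 (2004), pp.~513--524.

\bibitem[Dun85]{Dun85}
M.~J. Dunwoody. `The accessibility of finitely presented groups'.
\emph{Invent. Math.} 81 (1985), pp.~449--457.

\bibitem[HHOT12]{HHOT12}
M.~Hoffmann, D.~F. Holt, M.~D. Owens \& R.~M. Thomas. `Semigroups with a context-free word problem'.
In \emph{Developments in Language Theory}, pp.~97--108. Springer, 2012.

\bibitem[How95]{How95}
J.~M. Howie. \emph{Fundamentals of Semigroup Theory}. Clarendon Press, 1995.

\bibitem[HR94]{HR94}
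J.~M. Howie \& N.~Ru\v{s}kuc. `Constructions and presentations for monoids'.
\emph{Comm. Algebra} 22 (1994), pp.~6209--6224.

\bibitem[HU79]{HU79}
J.~E. Hopcroft \& J.~D. Ullman. \emph{Introduction to Automata Theory, Languages, and Computation}. Addison--Wesley, 1979.

\bibitem[MS83]{MS83}
D.~E. Muller \& P.~E. Schupp. `Groups, the theory of ends, and context-free languages'.
\emph{J. Comput. System Sci.} 26 (1983), pp.~295--310.

\bibitem[NB21]{NB21}
C.-F. Nyberg-Brodda. `On the word problem for free products of semigroups and monoids'. arXiv:2112.10665 (2021).

\bibitem[RRW98]{RRW98}
E.~F. Robertson, N.~Ru\v{s}kuc \& J.~Wiegold. `Generators and relations of direct products of semigroups'.
\emph{Trans. Amer. Math. Soc.} 350 (1998), pp.~2665--2686.

\bibitem[Sak87]{Sak87}
J.~Sakarovitch. `Easy multiplications. I. The realm of Kleene's theorem'.
\emph{Inform. and Comput.} 74 (1987), pp.~173--197.

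\end{thebibliography}

\end{document}
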